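\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{An Extremal Inequality for Purifications of Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Suppose local measurements on a bipartite pure state produce jointly Gaussian
vectors $X,Y$. We prove that the state is at least as entangled as the square
root of their density. Hence the entanglement of purification of a Gaussian
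source is additive and has a closed form. As a first consequence, we find the
qubit rate needed to generate a Gaussian correlation, which is also the visible
compression rate of the associated ensemble of mixed states. We then settle the
conjecture of Windt, Jahn, Eisert and Hackl that Gaussian purifications are
optimal for all Gaussian quantum states. For bosons, our inequality shows that
it holds in the high-temperature limit. In general it is false: it fails for
tensor powers of a separable two-mode state.
\end{abstract}

\section{Introduction}

Let $Z=(X,Y)\sim N(0,\Sigma)$ take values in $\R^a\times\R^b$, with $\Sigma$
positive definite and density $p$. A \emph{purification} of $p$ is a vector
\begin{align}
\psi(z)=\sqrt{p(z)}\,\omega(z)
\quad\text{in}\quad L^2(\R^a;\mathcal K_A)\otimes L^2(\R^b;\mathcal K_B),
\label{eq:purif}
\end{align}
where $\mathcal K_A,\mathcal K_B$ are separable Hilbert spaces and each
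$\omega(z)$ is a unit vector in $\mathcal K_A\otimes\mathcal K_B$. Write
$E(\cdot)$ for the entropy of entanglement, in nats, and put
$g(x)=(x+1)\log(x+1)-x\log x$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\rho_1,\rho_2,\dots$ be the canonical correlations of $X$ and $Y$. Every
purification of $p$ satisfies
\begin{align}
E(\psi)\ \geq\ \cE(\Sigma)+\int p(z)E(\omega(z))\,dz,
\qquad
\cE(\Sigma)\triangleq\sum_i g\!\left(\frac{1}{2\sqrt{1-\rho_i^2}}-\frac12\right).
\label{eq:main}
\end{align}
Equality holds for $\psi=\sqrt p$.
\end{theorem}

By Naimark's theorem and the spectral theorem, any pure state from which local
measurements produce the law $p$ takes the form \eqref{eq:purif} after local
isometries. So Theorem \ref{thm:main} evaluates an instance of the
\emph{entanglement of purification} of Terhal \emph{et al.} \cite{THLD},
\begin{align*}
E_P(\sigma_{AB})\triangleq
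\inf\big\{S(AA')_\psi:\ \psi_{AA'BB'}\text{ purifies }\sigma_{AB}\big\},
\qquad
E_P^\infty(\sigma)\triangleq\lim_{n\to\infty}\tfrac1nE_P(\sigma^{\otimes n}).
\end{align*}
Since $\cE$ adds over independent pairs, we obtain
\begin{align*}
E_P^\infty(p)=E_P(p)=\cE(\Sigma).
\end{align*}
The last term in \eqref{eq:main} gives more. In a purification of
$p\otimes\sigma$, almost every $\omega(z)$ purifies $\sigma$. Therefore
$E_P(p\otimes\sigma)=\cE(\Sigma)+E_P(\sigma)$ for every bipartite state
$\sigma$.

One step of the proof resembles the argument of Courtade and Jiao \cite{CJ} for long Markov
chains, which builds on Geng and Nair \cite{GN} and goes back to Lieb
\cite{Lieb}. They rotate two independent feasible points and observe that
conditioning on one rotated coordinate leaves a feasible point. Purifications
have the same property. Their chain rule for mutual information has no
counterpart here. We take $\sqrt p$ as the second copy and differentiate in
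the angle. This is a stochastic localization in the
sense of Eldan \cite{Eldan}. A Gaussian flow was recently used for Schatten
norms by Qiu and Xiong \cite{QX}.

\subsection{The qubit cost of a Gaussian correlation}

We consider two tasks. In \emph{generation}, Alice and Bob share a pure state of
Schmidt rank at most $e^{nR}$ and measure it locally to obtain $X^n$ and $Y^n$.
In \emph{visible compression}, Alice is given $X^n\sim p_X^{\otimes n}$ and
sends a quantum system of dimension at most $e^{nR}$, which Bob measures to
obtain $Y^n$. They share no other randomness or entanglement.

\begin{definition}
A rate $R$ is achievable for either task if there is a sequence of protocols for
which the law of $(X^n,Y^n)$ approaches $p^{\otimes n}$ in total variation.
\end{definition}

The second task is compression of the commuting mixed states $p_{Y|X=x}$ by an
encoder who knows $x$. Finding the optimal rate for mixed states, even commuting
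ones, is a problem posed by Barnum \emph{et al.} \cite{Barnum}. In finite
dimensions the answers to both tasks are known as regularized optimizations
\cite{Horodecki,THLD,Hayashi}. For Gaussian sources we can evaluate them.

\begin{theorem}\label{thm:rate}
For both tasks, the infimum of achievable rates is $\cE(\Sigma)$.
\end{theorem}

For scalars with correlation $\rho>0$, the Holevo bound gives only
$R\geq I(X;Y)=-\frac12\log(1-\rho^2)$. Classical protocols need Wyner's common
information $\frac12\log\frac{1+\rho}{1-\rho}$ \cite{XLC}. As $\rho\to0$, the
Holevo bound, the optimal quantum rate and the classical rate are asymptotic to
\begin{align*}
\tfrac12\rho^2,\qquad \tfrac12\rho^2\log(1/\rho),\qquad \rho,
\end{align*}
respectively. As $\rho\to1$, the optimal quantum rate exceeds the Holevo bound
by $1-\log2+o(1)$.

\subsection{The Gaussian optimality conjecture}

For a Gaussian quantum state $\sigma$, let $E_P^G(\sigma)$ be the infimum
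defining $E_P(\sigma)$, restricted to Gaussian purifications with any finite
number of ancillary modes. This restriction underlies numerical work in free
field theory \cite{BTU}. Windt, Jahn, Eisert and Hackl \cite{WJEH} conjectured
that $E_P=E_P^G$ for every Gaussian state. The corresponding statement for the
entanglement of formation was recently proved for bosons by Adesso
\cite{Adesso} and Gao and Adesso \cite{GA}, and disproved for fermions
\cite{AdessoF}. Those results do not decide the present question, as the
entanglement of formation vanishes on all separable states.

We work with bosons, and normalize the vacuum covariance to $I/2$. Theorem
\ref{thm:main} confirms the conjecture asymptotically.

\begin{corollary}\label{cor:hot}
If $\sigma$ is Gaussian with covariance matrix $V>I/2$, then
\begin{align*}
\cE(V+I/2)\leq E_P^\infty(\sigma)\leq E_P(\sigma)\leq E_P^G(\sigma)\leq\cE(V-I/2).
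\end{align*}
In particular, if $V=\tau\Sigma$, all five quantities tend to $\cE(\Sigma)$ as
$\tau\to\infty$.
\end{corollary}
\begin{proof}
We may take the mean to be zero. Local heterodyne measurements on
$\sigma^{\otimes n}$ produce $N(0,V+I/2)^{\otimes n}$, so Theorem
\ref{thm:main} gives the first inequality. For the last, start from the square
root of the $N(0,V-I/2)$ density. Each party displaces vacuum modes by the
values of its own position registers. These operations are local Gaussian
unitaries, and the displaced modes are left in the state $\sigma$.
\end{proof}

At finite temperature the conjecture fails. Let $\sigma_{N,\delta}$ be the
two-mode Gaussian state in which the modes $A_\pm=(A\pm B)/\sqrt2$ are
independent and thermal, with mean photon numbers $N$ and $\delta^2$
respectively. It is a mixture of products of coherent states.

\begin{theorem}\label{thm:counter}
For each $N>0$ there are $c,C>0$ such that, for all sufficiently small
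$\delta>0$, the state $\sigma=\sigma_{N,\delta}$ satisfies
\begin{align}
E_P^\infty(\sigma)&\leq S(\sigma_A)-c\,\delta,\label{eq:upper}\\
\tfrac1nE_P^G(\sigma^{\otimes n})&\geq S(\sigma_A)-C\delta^{10/9}
\qquad\text{for every }n.\label{eq:lower}
\end{align}
Consequently $E_P(\sigma^{\otimes n})<E_P^G(\sigma^{\otimes n})$ for small
$\delta$ and all large $n$, with a gap linear in $n$.
\end{theorem}

\begin{remark}
The rotation argument is used for Theorems \ref{thm:main} and \ref{thm:rate} and
Corollary \ref{cor:hot}. Theorem \ref{thm:counter} has a separate proof. It
perturbs the states on the symmetric subspace, for which Christandl and Winter
\cite{CW} found $E_P=S(\sigma_A)$, and \eqref{eq:upper} uses a covering idea of
Chen and Winter \cite{ChenW}. The main work is \eqref{eq:lower}, which must be
uniform in $n$, in the number of ancillary modes and in the squeezing.
\end{remark}

Section \ref{sec:scalar} proves Theorem \ref{thm:main} for scalars, and Section
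\ref{sec:vector} extends it to vectors. Section \ref{sec:bosonic} proves Theorem
\ref{thm:counter}, and Section \ref{sec:closing} discusses what remains open.
The proof of Theorem \ref{thm:rate} is in Appendix \ref{app:rate}.

\section{Scalar Setting}\label{sec:scalar}

In this section $a=b=1$. Only Lemma \ref{lem:pair} uses this assumption, so we
keep the vector notation, with $d=a+b$ and $T=\Sigma^{-1}$.

First we check the equality case. For unit variances and correlation $\rho$, the
vector $\sqrt p$ is a pure Gaussian state with position covariance $\Sigma$ and
momentum covariance $\Sigma^{-1}/4$. Its marginal has symplectic eigenvalue
$1/(2\sqrt{1-\rho^2})$. Hence $E(\sqrt p)=\cE(\Sigma)$.

\subsection{Rotation and conditioning}

Take a purification $\psi$ with variable $Z_1$, and a copy of $\sqrt p$ with
variable $Z_2$. Pass to the variables
\begin{align*}
U=Z_1\cos\theta-Z_2\sin\theta,\qquad W=Z_1\sin\theta+Z_2\cos\theta.
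\end{align*}
Since $p(z_1)p(z_2)=p(u)p(w)$, the state conditioned on $\{W=w\}$ is
\begin{align*}
\psi_{\theta,w}(u)=\sqrt{p(u)}\,\omega(u\cos\theta+w\sin\theta),
\end{align*}
which is again a purification of $p$. Define
$F(\theta)\triangleq\int p(w)E(\psi_{\theta,w})\,dw$. The left side of
\eqref{eq:main} is $F(0)$, and the right side is $F(\pi/2)$.

For a nonzero vector $M$, put $\Phi(M)=\|M\|^2E(M/\|M\|)$. Let
$\gamma_t=N(0,tT)$, and define
\begin{align}
M_{t,\xi}\triangleq\exp\!\big(\tfrac12\xi^TZ-\tfrac t4Z^TTZ\big)\psi,
\label{eq:tilt}
\end{align}
where $Z$ acts by multiplication.

\begin{lemma}\label{lem:rotate}
The function $F$ is lower semicontinuous on $[0,\pi/2]$. For $0<\theta<\pi/2$
and $t=\tan^2\theta$,
\begin{align*}
F(\theta)=\int\Phi(M_{t,\xi})\,\gamma_t(d\xi).
\end{align*}
\end{lemma}
\begin{proof}
Rotations act strongly continuously on $L^2$. So every sequence
$\theta_k\to\theta$ has a subsequence along which
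$\psi_{\theta_k,w}\to\psi_{\theta,w}$ for almost every $w$. Entropy is lower
semicontinuous, and Fatou's lemma gives the first claim.

The measure $\|M_{t,\xi}(z)\|^2\,dz\,\gamma_t(d\xi)$ is the joint law of
$Z\sim p$ and $\xi=tTZ+G$, where $G\sim\gamma_t$ is independent of $Z$. Under
it, $w=\Sigma\xi/\sqrt{t(1+t)}$ has density $p$, and $Z$ given $\xi$ is
$N(w\sin\theta,\Sigma\cos^2\theta)$. The substitution
$z=u\cos\theta+w\sin\theta$ is a local unitary which maps
$M_{t,\xi}/\|M_{t,\xi}\|$ to $\psi_{\theta,w}$.
\end{proof}

\subsection{The rate of change of entanglement}

In this subsection the Hilbert spaces are finite dimensional. The coordinates of
$Z=(X,Y)$ are commuting Hermitian operators, with $X$ acting on the first factor
and $Y$ on the second. Their law is arbitrary, and $M_{t,\xi}$ is still defined
by \eqref{eq:tilt}.

Let $\chi=\sum_j\sqrt{\lambda_j}\,e_j\otimes e_j'$ be a unit vector in Schmidt
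form, with all $\lambda_j>0$. Put
\begin{align*}
s_{jl}=\tfrac12\log\frac{\lambda_j}{\lambda_l},\qquad
c_{jl}=\cosh s_{jl},\qquad
f_{jl}=\frac{s_{jl}}{\sinh s_{jl}}\in(0,1].
\end{align*}
Let $V$ be the covariance matrix of $Z$ in $\chi$. For $k\in\R^d$, let
$v=(k^TZ-\langle k^TZ\rangle)\chi$ and $v_{jl}=\langle e_j\otimes e_l',v\rangle$.
Define a real symmetric matrix $\Omega$ by
\begin{align*}
k^T\Omega k\triangleq\re\sum_{j,l}f_{jl}\,v_{jl}v_{lj}.
\end{align*}
Since $\|v\|^2=k^TVk$, the Cauchy--Schwarz inequality gives
\begin{align}
-V\leq\Omega\leq V.\label{eq:OmegaV}
\end{align}

\begin{lemma}\label{lem:flow}
Let $\Omega_{t,\xi}$ be the matrix associated with $M_{t,\xi}/\|M_{t,\xi}\|$.
For every $\tau>0$,
\begin{align*}
\int\Phi(M_{\tau,\xi})\,\gamma_\tau(d\xi)
=E(\psi)-\frac12\int_0^\tau\!\!\int\|M_{t,\xi}\|^2\Tr(T\Omega_{t,\xi})\,\gamma_t(d\xi)\,dt.
\end{align*}
\end{lemma}
\begin{proof}
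Regard vectors as matrices. With $\eta(x)=-x\log x$, we have
$\Phi(M)=\Tr\eta(MM^*)-\eta(\Tr MM^*)$.

The operator $e^{\xi^TZ/2}$ is an invertible tensor product, so the rank of
$M_{t,\xi}$ depends only on $t$. By analyticity, the rank is constant outside a
discrete set of times. Fix $M=M_{t,\xi}$ with $t$ outside this set. In the first
term of $\Phi$, replace $\eta$ by a smooth function $\tilde\eta$ which vanishes
near zero and equals $\eta$ near the positive eigenvalues of $MM^*$. This does
not change $\Phi$ on nearby matrices of the same rank, and it preserves
invariance under local unitaries. We may therefore compute as if $\Phi$ were
smooth.

Write $T=\sum_mk_mk_m^T$ and $Z_m=k_m^TZ$, and let
$\mathcal L=\partial_t+\frac12\sum_m(k_m^T\nabla_\xi)^2$. The chain rule gives
\begin{align*}
\mathcal L\Phi=\frac18\sum_m\Big(D^2\Phi[Z_mM]-D\Phi[Z_m^2M]\Big),
\end{align*}
where $D^2\Phi[v]$ is the second derivative at $M$ in the direction $v$. Each
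$e^{isZ_m}$ is a local unitary. Differentiating $\Phi(e^{isZ_m}M)$ twice in $s$
shows that $D\Phi[Z_m^2M]=D^2\Phi[iZ_mM]$.

By homogeneity, assume $\|M\|=1$. Work in Schmidt bases, extended to bases of
the whole spaces. Put $v=Z_mM$ and $R=vM^*$, so that
$R_{jl}=v_{jl}\sqrt{\lambda_l}$ if $\lambda_l>0$ and $R_{jl}=0$ otherwise. The
second derivative of $\Tr\tilde\eta(MM^*)$ in the direction $v$ is
\begin{align*}
2\Tr\big(\tilde\eta'(MM^*)vv^*\big)
+\sum_{j,l}\frac{\tilde\eta'(\lambda_j)-\tilde\eta'(\lambda_l)}{\lambda_j-\lambda_l}
\,\big|R_{jl}+\overline{R_{lj}}\big|^2,
\end{align*}
with the quotient read as $\tilde\eta''(\lambda_j)$ when $\lambda_j=\lambda_l$.
Subtract the same expression for $iv$. The first term cancels, and the squared
moduli leave $4\re(R_{jl}R_{lj})$, which vanishes unless
$\lambda_j\lambda_l>0$. The difference is thus
$-4\re\sum f_{jl}v_{jl}v_{lj}$. The term $-\eta(\Tr MM^*)$ contributes
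$4\langle Z_m\rangle^2$, which is exactly the effect of centering $Z_m$. Hence
\begin{align*}
\mathcal L\Phi=-\tfrac12\|M_{t,\xi}\|^2\Tr(T\Omega_{t,\xi}).
\end{align*}

By \eqref{eq:OmegaV}, both $\Phi$ and $\mathcal L\Phi$ are $O(e^{C|\xi|})$.
Apply It\^o's formula to a Brownian motion with covariance $tT$, stopped on
leaving a large ball, and remove the stopping by dominated convergence. This
proves the integrated identity on each compact interval free of exceptional
times. The left side is continuous in $\tau$, which completes the proof.
\end{proof}

The matrix $\Omega$ can have negative directions, because the tilt
\eqref{eq:tilt} is not local and can create entanglement. The next lemma shows
that these directions are outweighed when the weight is $V^{-1}$.

\begin{lemma}\label{lem:pair}
Let $a=b=1$. Then $\Omega_{XX},\Omega_{YY}\geq0$. If $V$ is nonsingular, then
$\Tr(V^{-1}\Omega)\geq0$.
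\end{lemma}
\begin{proof}
Center $X$ and $Y$, and define the Hermitian arrays
\begin{align*}
x_{jl}=(\lambda_j\lambda_l)^{1/4}\langle e_j,Xe_l\rangle,\qquad
y_{jl}=(\lambda_j\lambda_l)^{1/4}\langle e_l',Ye_j'\rangle.
\end{align*}
Then $(X\chi)_{jl}=e^{-s_{jl}/2}x_{jl}$ and $(Y\chi)_{jl}=e^{s_{jl}/2}y_{jl}$.
Symmetrizing in $(j,l)$ and suppressing indices, we find
\begin{align*}
\Omega_{XX}&=\sum f|x|^2, &\Omega_{YY}&=\sum f|y|^2,
&\Omega_{XY}&=\sum fc\re(x\bar y),\\
V_{XX}&\geq\sum c|x|^2, &V_{YY}&\geq\sum c|y|^2,
&V_{XY}&=\sum\re(x\bar y).
\end{align*}
The inequalities allow for components outside the Schmidt supports. The first
claim follows.

Rescaling $X$ and $Y$ does not change $\Tr(V^{-1}\Omega)$. So assume
$V_{XX}=V_{YY}=1$ and $V_{XY}=r\in[0,1)$. Put $\alpha=(x+y)/\sqrt2$ and
$\beta=(x-y)/\sqrt2$. The two rows above give
\begin{align}
(1-r^2)\Tr(V^{-1}\Omega)&=\sum f\big[(1-rc)|\alpha|^2+(1+rc)|\beta|^2\big],
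\label{eq:row1}\\
0&\leq\sum\big[(1-rc)|\alpha|^2-(1+rc)|\beta|^2\big].\label{eq:row2}
\end{align}
Note that $f$ is a decreasing function of $c$. Let $f_0$ be its value at
$c=1/r$, with $f_0=0$ if $r=0$. Subtracting $f_0$ times the sum in
\eqref{eq:row2} from \eqref{eq:row1} yields
\begin{align*}
(1-r^2)\Tr(V^{-1}\Omega)\geq
\sum\big[(f-f_0)(1-rc)|\alpha|^2+(f+f_0)(1+rc)|\beta|^2\big].
\end{align*}
The factors $f-f_0$ and $1-rc$ have the same sign, so every term is
nonnegative.
\end{proof}

By \eqref{eq:OmegaV}, the matrix $V^{-1/2}\Omega V^{-1/2}$ has norm at most one.
By Lemma \ref{lem:pair}, its trace is nonnegative. Also, $V^{1/2}TV^{1/2}$ and
$T^{1/2}VT^{1/2}$ have the same eigenvalues. Hence, for every $\mu\geq0$,
\begin{align}
\Tr(T\Omega)\geq-\big\|T^{1/2}VT^{1/2}-\mu I\big\|_1.\label{eq:robust}
\end{align}

\subsection{Proof of Theorem \ref{thm:main} for scalars}

When $\psi$ purifies $p$, every tilted state has covariance $\Sigma/(1+t)$. The
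right side of \eqref{eq:robust} then vanishes for $\mu=1/(1+t)$. It remains to
justify the passage from finite dimensions.

\begin{lemma}\label{lem:monotone}
For every purification of $p$ and every $\theta<\pi/2$, we have
$F(\theta)\leq F(0)$.
\end{lemma}
\begin{proof}
Assume $E(\psi)<\infty$ and $\theta>0$. Obtain $Z^{(n)}$ by rounding each
coordinate of $Z$ toward zero to a multiple of $1/n$, and clipping at $\pm n$.
Let $\psi_n$ be a normalized finite truncation of the Schmidt expansion of
$\psi$ with $\|\psi_n-\psi\|\leq n^{-3}$. Then $E(\psi_n)\to E(\psi)$. The law
$P_n$ of $Z^{(n)}$ in $\psi_n$ converges to $N(0,\Sigma)$ weakly and in second
moments.

Apply the spectral projections of $X^{(n)}$ and $Y^{(n)}$ to the Schmidt vectors
of $\psi_n$. The results span finite-dimensional invariant subspaces, on which
Lemma \ref{lem:flow} applies. Denote the tilted vectors by $M^n_{t,\xi}$ and the
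corresponding covariances by $V^n_{t,\xi}$. For large $n$ these are nonsingular,
since tilting preserves the support of $P_n$. With $\tau=\tan^2\theta$,
inequality \eqref{eq:robust} gives
\begin{align}
\int\Phi(M^n_{\tau,\xi})\,d\gamma_\tau\leq E(\psi_n)
+\frac12\int_0^\tau\!\!\int\|M^n_{t,\xi}\|^2
\Big\|T^{1/2}V^n_{t,\xi}T^{1/2}-\frac{I}{1+t}\Big\|_1d\gamma_t\,dt.
\label{eq:approx}
\end{align}

For $t>0$, any polynomial times $e^{\xi^Tz-tz^TTz/2}$ is bounded and continuous
in $z$. So the last integrand tends to zero pointwise. It is at most
\begin{align*}
h_n(t,\xi)=\int(z^TTz+d)\,e^{\xi^Tz-tz^TTz/2}\,P_n(dz).
\end{align*}
The functions $h_n$ converge pointwise to their Gaussian counterpart. So do
their integrals, because $\int h_n\,d\gamma_t=\int(z^TTz+d)\,dP_n$. By
generalized dominated convergence, the last term of \eqref{eq:approx} tends to
zero.

Finally, $M^n_{\tau,\xi}\to M_{\tau,\xi}$ in norm for each $\xi$. The claim
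follows from lower semicontinuity of entropy, Fatou's lemma and Lemma
\ref{lem:rotate}.
\end{proof}

Since $F$ is lower semicontinuous, Lemma \ref{lem:monotone} gives
$F(\pi/2)\leq F(0)$. This is \eqref{eq:main}.

\section{Vector Setting}\label{sec:vector}

Now let $a,b$ be arbitrary. Recall the canonical correlation decomposition:
separate invertible linear maps on $X$ and $Y$ reduce any nonsingular covariance
matrix to a direct sum of $2\times2$ blocks, each pairing one coordinate of $X$
with one of $Y$, and $1\times1$ blocks.

\begin{lemma}\label{lem:vector}
If $V$ is nonsingular, then $\Tr(V^{-1}\Omega)\geq0$.
\end{lemma}
\begin{proof}
A linear change of coordinates acts on $V$ and $\Omega$ by the same congruence,
which leaves $\Tr(V^{-1}\Omega)$ unchanged. So we may assume that $V$ is in
canonical form. Then $V^{-1}$ has the same blocks, and the trace is a sum over
them. Each summand is nonnegative by Lemma \ref{lem:pair}.
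\end{proof}

Thus \eqref{eq:robust} holds in all dimensions. Lemmas \ref{lem:rotate},
\ref{lem:flow} and \ref{lem:monotone} made no other use of $a=b=1$, so
\begin{align*}
E(\psi)\geq E(\sqrt p)+\int p(z)E(\omega(z))\,dz.
\end{align*}
Separate linear maps on $X$ and $Y$ are local unitaries. Putting $\Sigma$ in
canonical form therefore shows that $E(\sqrt p)=\cE(\Sigma)$. This proves
Theorem \ref{thm:main}.

\section{Bosonic Setting}\label{sec:bosonic}

This section proves Theorem \ref{thm:counter}. We write $\|\cdot\|_2$ for the
Hilbert--Schmidt norm and $\|\cdot\|$ for the operator norm. The positive
constants $c,C$ depend only on $N$ and may change from line to line.

\subsection{A non-Gaussian purification}

Let $\ket\pm=(\ket{10}\pm\ket{01})/\sqrt2$ in the photon number basis of $AB$.

\begin{lemma}\label{lem:upper}
Let $\sigma$ be a two-mode state of finite energy for which $\ket\pm$ are
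eigenvectors with eigenvalues $p_\pm>0$. Suppose $\sigma_A=\sigma_B$ is diagonal
in the number basis, with first two entries $q_0>q_1>0$. Put $L=\log(q_0/q_1)$
and $\beta=\min\{1,L/4\}$. Then
\begin{align*}
E_P^\infty(\sigma)\leq S(\sigma_A)-\tfrac12\beta L\sqrt{p_+p_-}.
\end{align*}
\end{lemma}
\begin{proof}
Put $r=\sqrt{p_+p_-}$ and
\begin{align*}
\Xi=\beta r\big(\kb{+}{-}+\kb{-}{+}\big)=\beta r\big(\kb{10}{10}-\kb{01}{01}\big).
\end{align*}
Since $\beta\leq1$, both $\sigma\pm\Xi$ are states. The $A$ marginal of
$\sigma-\Xi$ has eigenvalues $q_0+\beta r,\ q_1-\beta r,\ q_2,\dots$, and so
does the $B$ marginal of $\sigma+\Xi$. By concavity, their entropy is at most
$S(\sigma_A)-\beta rL$. Give the whole purifying system to Bob in the first
case, and to Alice in the second. Each of $\sigma\pm\Xi$ then has a purification
with at most this much entanglement.

Draw $K$ independent uniform strings $s^1,\dots,s^K\in\{\pm1\}^n$, and set
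\begin{align*}
\sigma_n=\frac1K\sum_{k=1}^K\bigotimes_{i=1}^n(\sigma+s^k_i\Xi).
\end{align*}
We have $\sigma\pm\Xi=\sigma^{1/4}(\sigma^{1/2}\pm r^{-1/2}\Xi)\sigma^{1/4}$.
The middle factor has squared Hilbert--Schmidt norm $1+2\beta^2r$. H\"older's
inequality and independence give
\begin{align*}
\mathbb E\|\sigma_n-\sigma^{\otimes n}\|_1^2
\leq\mathbb E\Big\|\frac1K\sum_k\bigotimes_i\big(\sigma^{1/2}+s_i^kr^{-1/2}\Xi\big)
-(\sigma^{1/2})^{\otimes n}\Big\|_2^2
\leq\frac{(1+2\beta^2r)^n}{K}.
\end{align*}
Take $K=\lceil ne^{2\beta^2rn}\rceil$, and fix strings for which the squared
distance is at most $1/n$.

Superpose the $K$ product purifications, giving a copy of the label $k$ to each
party. This purifies $\sigma_n$, so
\begin{align*}
E_P(\sigma_n)\leq\log K+n\big(S(\sigma_A)-\beta rL\big).
\end{align*}
The energy of $\sigma_n$ is $O(n)$. Lemma \ref{lem:cont} in Appendix
\ref{app:cont} therefore gives
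$E_P^\infty(\sigma)\leq S(\sigma_A)-\beta r(L-2\beta)$. Finally,
$L-2\beta\geq L/2$.
\end{proof}

For $\sigma_{N,\delta}$ we have
\begin{align*}
p_+=\frac{N}{(N+1)^2(1+\delta^2)},\qquad
p_-=\frac{\delta^2}{(N+1)(1+\delta^2)^2},\qquad
L=\log\Big(1+\frac{2}{N+\delta^2}\Big).
\end{align*}
Hence Lemma \ref{lem:upper} proves \eqref{eq:upper}.

\subsection{A lower bound for all Gaussian purifications}

Let $0<\delta\leq1$, and fix a Gaussian purification of
$\sigma_{N,\delta}^{\otimes n}$. From now on each of $A,B,A_\pm$ consists of $n$
modes. Purity gives $S(AB')=S(BA')$ and $S(AA'B')=S(B)$, so
\begin{align}
2S(AA')=2nS(\sigma_A)+I(A';B'|A)+\big[S(AA')-S(BA')\big].\label{eq:identity}
\end{align}
We will show that the bracket can be of order $n\delta$ only if the conditional
mutual information is of order $n$.

We use the normal form of Gaussian purifications \cite{BR}. After removing
means, a symplectic change of basis splits $A'B'$ into systems $C_+,C_-,D$ such
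that the global state is a product of $n$ two-mode squeezed vacua on $A_+C_+$,
$n$ two-mode squeezed vacua on $A_-C_-$, and a vacuum on $D$. A two-mode
squeezed vacuum with mean photon number $m$ per mode has covariance
\begin{align}
\begin{pmatrix}(m+\frac12)I&\sqrt{m(m+1)}\,\Lambda\\
\sqrt{m(m+1)}\,\Lambda&(m+\frac12)I\end{pmatrix},
\qquad\Lambda=\operatorname{diag}(1,-1).\label{eq:tmsv}
\end{align}

Let $\mathcal Q$ be the real span of the ancillary quadratures. Give it the
Euclidean structure in which the quadratures of $C_+,C_-,D$ are orthonormal. Let
$P_\pm$ be the orthogonal projections onto $C_\pm$, and let $J$ denote the
standard symplectic matrix. The quadratures of $A'$ and $B'$ span complementary
subspaces of $\mathcal Q$. Let $\Pi_1,\Pi_2$ be the orthogonal projections onto
them. Since $A'$ and $B'$ commute, $\Pi_2J\Pi_1=0$. Define $x\geq0$ by
\begin{align*}
nx^2\triangleq\|\Pi_2\Pi_1\|_2^2+\|\Pi_2P_+\Pi_1\|_2^2+\|\Pi_2JP_+\Pi_1\|_2^2.
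\end{align*}

Next we express entropies through determinants. We have
$g(\nu-\frac12)=1+\frac12\int_0^1\log(\nu^2-\lambda^2/4)\,d\lambda$. By
Williamson's theorem, a Gaussian state of $k$ modes with covariance $V$ has
entropy
\begin{align}
S=k+\frac12\int_0^1\log\det\Gamma_\lambda\,d\lambda,
\qquad\Gamma_\lambda\triangleq V+\tfrac{i\lambda}{2}J.\label{eq:logdet}
\end{align}
(See \cite{Rubboli} for a related passage between bosonic and classical Gaussian
entropies.) For $0\leq\lambda<1$, the matrix $\Gamma_\lambda$ of the global
state is positive definite. It defines an inner product on complex linear
combinations of quadratures, which we call the $\lambda$-inner product. As for
classical Gaussians, \emph{conditioning} will mean taking a Schur complement, or
equivalently subtracting a $\lambda$-orthogonal projection. On the ancillas,
\begin{align}
\Gamma_\lambda=\tfrac12(I+i\lambda J)+NP_++\delta^2P_-,
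\qquad\tfrac{1-\lambda}{2}I\leq\Gamma_\lambda\leq(N+2)I.\label{eq:Gamma}
\end{align}

\begin{lemma}\label{lem:cmi}
$I(A';B'|A)\geq cnx^2-Cn\delta^2$.
\end{lemma}
\begin{proof}
Let $\Gamma^A_\lambda$ be the ancillary matrix conditioned on $A$. At
$\delta=0$, the block of $A$ is $\frac12((N+1)I+i\lambda J)$, and its cross
block with $C_+$ is $\sqrt{N(N+1)/2}\,\Lambda$ in each copy. Using
$\Lambda J\Lambda=-J$, we obtain
\begin{align*}
\Gamma^A_\lambda=\tfrac12(I+i\lambda J)
-\frac{N\lambda^2}{(N+1)^2-\lambda^2}P_+
-\frac{iN(N+1)\lambda}{(N+1)^2-\lambda^2}JP_++R_{\lambda,\delta}.
\end{align*}
The remainder vanishes on $D$. On $C_+C_-$ it is a direct sum of $n$ equal
$4\times4$ blocks, which are smooth in
$(\lambda,\delta)\in[0,\frac12]\times[0,1]$ and vanish at $\delta=0$. Thus
$\|R_{\lambda,\delta}\|_2\leq C\delta\sqrt n$ for $\lambda\leq\frac12$.

Multiply by $\Pi_2$ on the left and $\Pi_1$ on the right. The term in $J$ alone
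disappears. The coefficients of $I$, $P_+$ and $JP_+$ are linearly independent
in $L^2[0,\frac12]$, so their Gram matrix is positive definite. Hence
\begin{align*}
\int_0^{1/2}\|\Pi_2\Gamma^A_\lambda\Pi_1\|_2^2\,d\lambda\geq cnx^2-Cn\delta^2.
\end{align*}

Let $r_j(\lambda)$ be the canonical correlations of $A'$ and $B'$ under
$\Gamma_\lambda^A$. By \eqref{eq:logdet},
\begin{align*}
I(A';B'|A)=-\frac12\int_0^1\sum_j\log(1-r_j^2)\,d\lambda
\geq\frac12\int_0^{1/2}\sum_jr_j^2\,d\lambda.
\end{align*}
Since $\Gamma^A_\lambda\leq(N+2)I$, we have
$\sum_jr_j^2\geq(N+2)^{-2}\|\Pi_2\Gamma^A_\lambda\Pi_1\|_2^2$. The claim
follows.
\end{proof}

\begin{lemma}\label{lem:asym}
$|S(AA')-S(BA')|\leq Cn\delta(x+\delta^2)^{1/5}$.
\end{lemma}
\begin{proof}
Fix $\lambda<1$. Write the matrix of $(A_+,A_-)$ conditioned on $A'$ as
\begin{align*}
\begin{pmatrix}G_+&G_0\\G_0^*&G_-\end{pmatrix},
\qquad\Theta\triangleq G_+^{-1/2}G_0G_-^{-1/2}.
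\end{align*}
We bound $\Theta$ in two norms, and then integrate over $\lambda$.

\emph{Step 1: the operator norm.} Let $u$ be in the complex span of $A_\pm$, and
let $u'$ be its $\lambda$-orthogonal projection onto the ancillas. Then $u'$
lies in the span of $C_\pm$. From \eqref{eq:tmsv},
\begin{align}
\|u'\|_\lambda^2=\kappa_\pm\|u-u'\|_\lambda^2,\qquad
\kappa_+=\frac{4N(N+1)}{1-\lambda^2},\qquad
\kappa_-=\frac{4\delta^2(1+\delta^2)}{1-\lambda^2}.\label{eq:kappa}
\end{align}
So conditioning $A_-$ on $A_+$ and all the ancillas divides its matrix by
exactly $1+\kappa_-$. Conditioning on less can only increase a Schur complement.
Therefore $G_--G_0^*G_+^{-1}G_0\geq G_-/(1+\kappa_-)$, that is,
\begin{align}
\|\Theta\|^2\leq\frac{\kappa_-}{1+\kappa_-}.\label{eq:op}
\end{align}

\emph{Step 2: the Hilbert--Schmidt norm.} On the complexification of
$\mathcal Q$, let $\Pi,\Pi'$ be the $\lambda$-orthogonal projections onto the
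spans of $A',B'$. Write $\|\cdot\|_{2,\lambda}$ for the associated
Hilbert--Schmidt norm. The projections $P_\pm$ commute with $\Gamma_\lambda$, so
they too are $\lambda$-orthogonal.

For $u$ in the span of $A_+$ and $v$ in the span of $A_-$, the inner product
conditioned on $A'$ is $-\langle P_-\Pi P_+u',v'\rangle_\lambda$. Their
conditional norms are at least $\|u-u'\|_\lambda$ and $\|v-v'\|_\lambda$. By
\eqref{eq:kappa},
\begin{align*}
\|\Theta\|_2\leq\sqrt{\kappa_+\kappa_-}\,\|P_-\Pi P_+\|_{2,\lambda}.
\end{align*}

The ranks of $\Pi$ and $\Pi'$ add up to $\dim\mathcal Q$, so
$\Tr(I-\Pi-\Pi')^2=2\Tr(\Pi\Pi')$. Also, $(I-P_+)\Pi P_+$ and $(I-\Pi)P_+\Pi$
have the same squared norm, namely $\Tr(P_+\Pi)-\Tr(P_+\Pi P_+\Pi)$. It follows
that
\begin{align*}
\|P_-\Pi P_+\|_{2,\lambda}\leq\|(I-\Pi)P_+\Pi\|_{2,\lambda}
\leq\|\Pi'P_+\Pi\|_{2,\lambda}+\sqrt2\,\|\Pi'\Pi\|_{2,\lambda}.
\end{align*}
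The last two norms are those of the forms $\Gamma_\lambda P_+$ and
$\Gamma_\lambda$ on $B'\times A'$, computed in $\lambda$-orthonormal bases. By
\eqref{eq:Gamma}, they are at most $2/(1-\lambda)$ times
$\|\Pi_2\Gamma_\lambda P_+\Pi_1\|_2$ and $\|\Pi_2\Gamma_\lambda\Pi_1\|_2$,
respectively. Since $\Pi_2J\Pi_1=0$ and $\|P_-\|_2=\sqrt{2n}$, both of these are
at most $C\sqrt n(x+\delta^2)$. Hence
\begin{align}
\|\Theta\|_2\leq\frac{C\sqrt n\,\delta(x+\delta^2)}{(1-\lambda)^2}.\label{eq:hs}
\end{align}

\emph{Step 3: integration.} The matrices of $A$ and $B$ conditioned on $A'$ are
$\frac12\big(G_++G_-\pm(G_0+G_0^*)\big)$. Put
\begin{align*}
H=(G_++G_-)^{-1/2}(G_0+G_0^*)(G_++G_-)^{-1/2}.
\end{align*}
This is a Hermitian matrix of size $2n$, and \eqref{eq:logdet} gives
\begin{align*}
S(AA')-S(BA')=\int_0^1\Tr\operatorname{artanh}H\,d\lambda.
\end{align*}
Since $2|u^*G_0u|\leq\|\Theta\|\,u^*(G_++G_-)u$, we have
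$\|H\|\leq\|\Theta\|$. Since $(G_++G_-)^{-1/2}G_\pm^{1/2}$ are contractions, we
have $\|H\|_2\leq2\|\Theta\|_2$. Now use
$|\operatorname{artanh}h|\leq|h|/\sqrt{1-h^2}$ with \eqref{eq:op} and
\eqref{eq:hs}:
\begin{align*}
|\Tr\operatorname{artanh}H|
&\leq\min\Big\{2n\sqrt{\kappa_-},\ 2\sqrt{2n(1+\kappa_-)}\,\|\Theta\|_2\Big\}\\
&\leq Cn\delta\min\Big\{\frac1{(1-\lambda)^{1/2}},\ \frac{x+\delta^2}{(1-\lambda)^{5/2}}\Big\}
\leq\frac{Cn\delta(x+\delta^2)^{1/5}}{(1-\lambda)^{9/10}}.
\end{align*}
The last step uses $\min\{s,t\}\leq s^{4/5}t^{1/5}$. The bound is integrable on
$[0,1]$, which proves the lemma.
\end{proof}

Substituting Lemmas \ref{lem:cmi} and \ref{lem:asym} into \eqref{eq:identity}
gives
\begin{align*}
\tfrac1nS(AA')-S(\sigma_A)\geq cx^2-C\delta x^{1/5}-C\delta^{7/5}
\geq-C\delta^{10/9},
\end{align*}
where the last step minimizes over $x\geq0$. This is \eqref{eq:lower}, and
Theorem \ref{thm:counter} is proved.

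\section{Closing Remarks}\label{sec:closing}

Rotation and conditioning determine the entanglement of purification of every
classical Gaussian source. The argument relies on the fact that rescaling
commuting variables is a local unitary, so that the conditioned state purifies
the original source. The two quadratures of a mode cannot be rescaled together,
and Theorem \ref{thm:counter} shows that the conclusion then fails as well.

We have not determined $E_P^\infty$ for general bosonic Gaussian states. Our
counterexample needs many copies, so it leaves open whether $E_P=E_P^G$ for a
single two-mode state. We have not treated fermions.

The construction also applies in finite dimensions. Chen and Winter \cite{ChenW}
derived non-additivity of $E_P$ from numerically observed properties of Werner
states. Lemma \ref{lem:upper} leads to an example that needs no computation. We
record it here and prove it in Appendix \ref{app:qubit}.

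\begin{proposition}\label{prop:qubit}
For all sufficiently small $\delta>0$, the two-qubit state
\begin{align*}
\sigma_\delta=\tfrac{1-\delta^2}{2}\big(\kb{00}{00}+\kb{+}{+}\big)+\delta^2\kb{-}{-}
\end{align*}
satisfies $E_P^\infty(\sigma_\delta)<E_P(\sigma_\delta)$.
\end{proposition}

\appendices

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

A compression protocol yields a generation protocol of the same rate. Indeed,
Alice can hold $X^n$ in superposition together with a purification of her
message, and the resulting state has Schmidt rank at most the dimension of the
message. So it suffices to prove the converse for generation and the direct part
for compression.

\medskip
\noindent\textbf{Converse Part:}

Consider generation protocols of rate $R$ with vanishing error. Each party
replaces its outcome by zero if its squared norm exceeds $2n\Tr\Sigma$. By the
law of large numbers, the error still vanishes.

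Fix $K>0$. For each coordinate of its outcome, each party prepares a coherent
state whose mean position is $K$ times that coordinate and whose mean momentum
is zero. Call the resulting bosonic state $\sigma_n$. Its mean photon number is
$O(n)$. All these operations are local, and dilating them to isometries shows
that $E_P(\sigma_n)\leq nR$.

Let $\sigma$ be the state prepared in the same way from one exact sample of $p$.
Then $\|\sigma_n-\sigma^{\otimes n}\|_1\to0$, and Lemma \ref{lem:cont} gives
$E_P(\sigma^{\otimes n})\leq nR+o(n)$. The positions in $\sigma$ have law
$N(0,K^2\Sigma+I/2)$. Theorem \ref{thm:main} therefore gives
\begin{align*}
R\geq\cE(K^2\Sigma+I/2)=\cE\big(\Sigma+I/(2K^2)\big).
\end{align*}
Now let $K\to\infty$.

\medskip
\noindent\textbf{Direct Part:}

We use Schumacher compression of purifications, as in \cite{Barnum}. Put
$\varphi_x(y)=\sqrt{p(y|x)}$. The average of these pure states is the marginal
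$\rho_Y$ of $\sqrt p$, whose entropy is $\cE(\Sigma)$. For $R>\cE(\Sigma)$, the
law of large numbers provides projections $Q_n$ of rank at most $e^{nR}$ with
$\Tr(Q_n\rho_Y^{\otimes n})\to1$.

Given $x^n$, Alice sends the normalization of
$Q_n(\varphi_{x_1}\otimes\dots\otimes\varphi_{x_n})$, or any unit vector in the
range of $Q_n$ if this is zero. Bob measures position. By Jensen's inequality,
the total variation error is at most
$\big(1-\Tr(Q_n\rho_Y^{\otimes n})\big)^{1/2}$, which tends to zero.

\section{A Continuity Lemma}\label{app:cont}

We use the following case of Winter's continuity bound \cite{Winter}. Let $A$
consist of $m$ modes and let $A'$ be arbitrary. Suppose two states of $AA'$ have
mean photon number at most $mN_0$ on $A$, and their difference has trace norm at
most $2\epsilon$. Let $\epsilon<\epsilon'\leq1$ and
$\zeta=(\epsilon'-\epsilon)/(1+\epsilon')$. Then their conditional entropies
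$S(A|A')$ differ by at most
\begin{align}
(2\epsilon'+4\zeta)\,m\,g(N_0/\zeta)+4\log2.\label{eq:winter}
\end{align}

\begin{lemma}\label{lem:cont}
Let $\sigma$ be a bipartite state of finitely many modes with finite energy.
Suppose that $\|\sigma_n-\sigma^{\otimes n}\|_1\to0$ and that $\sigma_n$ has
mean photon number $O(n)$. Then $E_P(\sigma^{\otimes n})\leq E_P(\sigma_n)+o(n)$.
\end{lemma}
\begin{proof}
We correct the marginal with a construction of Datta and Renner \cite{DR}. Write
$\tau=\sigma^{\otimes n}$, $\Delta=(\sigma_n-\tau)_+$ and
$\epsilon_n=\Tr\Delta$. Since $\tau\leq\tau+\Delta$, there is a contraction $G$
with $G(\tau+\Delta)^{1/2}=\tau^{1/2}$. Since $\sigma_n\leq\tau+\Delta$, we have
$G\sigma_nG^*\leq\tau$ and
\begin{align*}
1-\re\Tr(G\sigma_n)\leq\Tr\big[(I-\re G)(\tau+\Delta)\big]
=1+\epsilon_n-\Tr\big[\tau^{1/2}(\tau+\Delta)^{1/2}\big]\leq\epsilon_n.
\end{align*}
Let $\tau'$ be the normalization of $\tau-G\sigma_nG^*$, or any state if this is
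zero. The channel
\begin{align*}
\varrho\mapsto G\varrho G^*+\Tr\big[(I-G^*G)\varrho\big]\,\tau'
\end{align*}
maps $\sigma_n$ to $\tau$.

Apply this channel to the system $AB$ of a purification of $\sigma_n$ with
$S(AA')\leq E_P(\sigma_n)+1$, and add its environment to $B'$. The result
purifies $\tau$. The new state of the original systems has overlap at least
$(1-\epsilon_n)^2$ with the old pure state, so their trace distance tends to
zero. The marginal on $A'$ is unchanged, and its entropy is finite because
$S(A')\leq S(AA')+S(A)$. Hence the change in $S(AA')$ equals the change in
$S(A|A')$. Divide \eqref{eq:winter} by $n$, let $n\to\infty$, and then let
$\epsilon'\to0$. This shows that the change is $o(n)$.
\end{proof}

\section{Proof of Proposition \ref{prop:qubit}}\label{app:qubit}

Identify each qubit with the span of the first two number states. Let $S_0$ be
the entropy of $(\sigma_0)_A=\operatorname{diag}(3/4,1/4)$. The marginals of
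$\sigma_\delta$ have entropy $S_0+O(\delta^2)$, so Lemma \ref{lem:upper} gives
$E_P^\infty(\sigma_\delta)\leq S_0-c\delta$ for some $c>0$ and all small
$\delta$. It remains to show that $E_P(\sigma_\delta)\geq S_0-o(\delta)$.

The ancilla dimensions in $E_P$ can be bounded in terms of the dimension of $AB$
\cite{THLD}. So it suffices to consider
\begin{align*}
\psi_{\delta,W}=\sqrt{\tfrac{1-\delta^2}{2}}
\big(\ket{00}\otimes We_1+\ket+\otimes We_2\big)+\delta\ket-\otimes We_3,
\end{align*}
where $W$ ranges over the compact set of isometries from $\C^3$ into a fixed
finite-dimensional system $A'B'$. The function $-s^2\log s^2$ is continuously
differentiable, so $E$, its sum over the singular values, is too. Thus,
uniformly in $W$,
\begin{align}
E(\psi_{\delta,W})=E(\psi_{0,W})+\delta\,\ell(W)+o(\delta),\label{eq:danskin}
\end{align}
with $\ell$ continuous.

The vector $\psi_{0,W}$ is invariant under exchange of $A$ and $B$. As in
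\eqref{eq:identity}, this gives $E(\psi_{0,W})=S_0+\frac12I(A';B'|A)$. Suppose
the conditional mutual information vanishes. By \cite{HJPW}, the space of $A$
then decomposes as $\bigoplus_jA_j^L\otimes A_j^R$, and the state of $AA'B'$ is
a direct sum of products of a state on $A'A_j^L$ and a state on $A_j^RB'$.

The state of $A$ and $A'B'$ is entangled. Indeed, its partial transpose on $A$
has a zero diagonal entry at $\ket1\otimes We_1$ and a nonzero entry joining
this vector to $\ket0\otimes We_2$. So the qubit $A$ does not split into two
blocks. It follows that $B'$ is independent of $AA'$, or $A'$ is independent of
$AB'$.

In the first case, purity and symmetry give $2S(B')=I(B';B)=I(B';A)=0$. The
gradient of $E$ is then a linear combination of $\psi_{0,W}$ and
$\log(\sigma_0)_B\,\psi_{0,W}$. Both are orthogonal to $\ket-\otimes We_3$, so
$\ell(W)=0$. The second case is symmetric.

Thus $E(\psi_{0,W})\geq S_0$, and $\ell(W)=0$ whenever equality holds. For any
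$\epsilon>0$, the difference $E(\psi_{0,W})-S_0$ is therefore bounded away from
zero on the compact set $\{\ell\leq-\epsilon\}$. By \eqref{eq:danskin},
$E_P(\sigma_\delta)\geq S_0-\epsilon\delta-o(\delta)$. Since $\epsilon$ is
arbitrary, the proof is complete.

\begin{thebibliography}{99}

\bibitem{THLD} B.~M. Terhal, M.~Horodecki, D.~W. Leung, and D.~P. DiVincenzo,
``The entanglement of purification,'' \emph{J. Math. Phys.}, vol.~43, 2002.

\bibitem{CJ} T.~A. Courtade and J.~Jiao, ``An extremal inequality for long
Markov chains,'' in \emph{Proc. 52nd Allerton Conference}, 2014.

\bibitem{GN} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver
Gaussian vector broadcast channel with private and common messages,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{Lieb} E.~H. Lieb, ``Gaussian kernels have only Gaussian maximizers,''
\emph{Invent. Math.}, vol.~102, 1990.

\bibitem{Eldan} R.~Eldan, ``Thin shell implies spectral gap up to polylog via a
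stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol.~23, 2013.

\bibitem{QX} H.~Qiu and X.~Xiong, ``Noncommutative sharp Hausdorff--Young
inequality,'' arXiv:2609.10424, 2026.

\bibitem{Barnum} H.~Barnum, C.~M. Caves, C.~A. Fuchs, R.~Jozsa, and
B.~Schumacher, ``On quantum coding for ensembles of mixed states,''
\emph{J. Phys. A}, vol.~34, 2001.

\bibitem{Horodecki} M.~Horodecki, ``Optimal compression for mixed signal
states,'' \emph{Phys. Rev. A}, vol.~61, 2000.

\bibitem{Hayashi} M.~Hayashi, ``Optimal visible compression rate for mixed
states is determined by entanglement of purification,'' \emph{Phys. Rev. A},
vol.~73, 2006.

\bibitem{XLC} G.~Xu, W.~Liu, and B.~Chen, ``A lossy source coding interpretation
of Wyner's common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{BTU} A.~Bhattacharyya, T.~Takayanagi, and K.~Umemoto, ``Entanglement of
purification in free scalar field theories,'' \emph{J. High Energy Phys.}, 2018.

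\bibitem{WJEH} B.~Windt, A.~Jahn, J.~Eisert, and L.~Hackl, ``Local optimization
on pure Gaussian state manifolds,'' \emph{SciPost Phys.}, vol.~10, 066, 2021.

\bibitem{Adesso} G.~Adesso, ``Optimality of Gaussian entanglement of
formation,'' arXiv:2608.01909, 2026.

\bibitem{GA} Y.~Gao and G.~Adesso, ``Entanglement cost and classical capacity of
multimode Gaussian states and channels,'' arXiv:2611.22915, 2026.

\bibitem{AdessoF} G.~Adesso, ``Non-optimality of fermionic Gaussian entanglement
of formation,'' arXiv:2611.37222, 2026.

\bibitem{CW} M.~Christandl and A.~Winter, ``Uncertainty, monogamy, and locking
of quantum correlations,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{ChenW} J.~Chen and A.~Winter, ``Non-additivity of the entanglement of
purification (beyond reasonable doubt),'' arXiv:1206.1307, 2012.

\bibitem{BR} A.~Botero and B.~Reznik, ``Modewise entanglement of Gaussian
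states,'' \emph{Phys. Rev. A}, vol.~67, 2003.

\bibitem{Rubboli} R.~Rubboli, B.~Regula, M.~Berta, L.~Lami, and M.~Tomamichel,
``Entropic measures of quantum information,'' arXiv:2611.08254, 2026.

\bibitem{Winter} A.~Winter, ``Tight uniform continuity bounds for quantum
entropies: conditional entropy, relative entropy distance and energy
constraints,'' \emph{Commun. Math. Phys.}, vol.~347, 2016.

\bibitem{DR} N.~Datta and R.~Renner, ``Smooth entropies and the quantum
information spectrum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{HJPW} P.~Hayden, R.~Jozsa, D.~Petz, and A.~Winter, ``Structure of
states which satisfy strong subadditivity of quantum entropy with equality,''
\emph{Commun. Math. Phys.}, vol.~246, 2004.

\end{thebibliography}

\end{document}
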